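# A short proof that one-ended planar transitive graphs are local-to-global rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos proved that a vertex-transitive, planar, one-ended graph $G$ normally covers every graph whose balls of a sufficiently large radius are isomorphic to those of $G$. The known proofs rest on the structure theory of infinite planar graphs or on their geometrisation. We give a short proof from first principles. It uses planarity once, to see that an edge lies on at most two induced non-separating cycles. It also gives an explicit radius.

## 1. Introduction

Graphs are simple and nonempty. The ball $B_G(v,k)$ is the subgraph induced by the vertices at distance at most $k$ from $v$. We write $N(A)$ for the set of vertices outside $A$ that have a neighbour in $A$.

Let $G$ be vertex-transitive. A graph $H$ is *$r$-locally-$G$* if every ball of radius $r$ in $H$ is isomorphic to the ball of radius $r$ in $G$. A *cover* $c:G\to H$ is a map on vertices that sends $N(v)$ bijectively onto $N(c(v))$ for every $v$. It is surjective if $H$ is connected. It is *normal* if, whenever $c(v)=c(w)$, some automorphism $\alpha$ of $G$ satisfies $\alpha(v)=w$ and $c\alpha=c$.

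**Theorem.** *Let $G$ be a vertex-transitive, planar, one-ended graph. There is an $r$ such that $G$ covers every $r$-locally-$G$ graph $H$, and every cover $G\to H$ is normal.*

*One may take $r=\ell+\lfloor\log_2 d\rfloor+2$, where $d$ is the degree of $G$ and $\ell$ is the greatest length of an induced non-separating cycle.*

Such a cycle bounds a face, so $\ell$ is at most the maximum face length.

### Previous proofs

The existence of a normal cover is the main theorem of Georgakopoulos [6, Theorem 1.1]. We know of two proofs.

1. **Georgakopoulos** uses four results on infinite graphs: finiteness of faces (Krön [8]), a connectivity bound (Babai and Watkins [2]), Whitney's uniqueness of embeddings (see [7]), and the existence of an embedding without accumulation points (Richter and Thomassen [11]). He then defines faces and coloured flags in $H$. The cover is built one face at a time on a growing disc, by an induction that maintains three invariants.

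2. **De la Salle and Tessera** [12, Theorem E] prove a much more general covering theorem. It applies to vertex-transitive graphs that have finite vertex stabilisers and become simply connected when all cycles up to some length are filled. They recover the planar case through Babai's theorem [1], which realises $\operatorname{Aut}(G)$ as a discrete group of isometries of the Euclidean or hyperbolic plane. One could instead check their hypotheses using the four results above. Either way, the planar structure theory is needed in addition to their theorem.

### What is new

The proof below uses none of these results. Its only topological inputs are the Jordan curve theorem and the fact that an edge of a *finite* plane graph lies on the boundary of at most two faces (see [10, Chapter 2]).

The saving comes from never determining the faces of $G$. We work with induced non-separating cycles, which are finite and invariant under automorphisms by definition. The covering argument needs only the easy fact that an edge lies on *at most* two of them. A single induction on cycles (Lemma 2), which does not use planarity, then does two jobs. It shows that a local isomorphism is determined near a vertex by its values on one such cycle. It also shows that local isomorphisms fit together globally.

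The explicit radius also appears to be new. Neither earlier proof gives one, and both papers raise the question of bounds.

### Borrowed ideas

Lemma 1 is a weak form of the bound in [2], proved here by the atom method of Mader [9] and Watkins [15]. Lemma 2 is a one-ended version of Tutte's theorem on peripheral cycles [14], and uses his idea of enlarging a bridge; see [3] for general locally finite graphs. Its hypothesis is the theta property of biased graphs [16].

Continuation along paths is the classical monodromy method, also used in [12]. Stopping where two consecutive local symmetry groups agree comes from the local theory of crystals and tilings [4, 5]. Peripheral cycles, and the deduction of normality from uniqueness, appear in [6]. The parity argument in Section 5 follows Timár [13].

### Conventions

From now on $G$ is as in the Theorem, and $B(v,k)$ means $B_G(v,k)$. Having one end means that, for each finite vertex set $X$, exactly one component of $G-X$ contains a ray. By transitivity $G$ is connected.

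The degree $d$ is finite. Otherwise every component of $G-X$ would contain a ray, so $G-X$ would always be connected, and we could build a subdivided $K_5$ one path at a time. Consequently $G-X$ has exactly one infinite component, and this component contains all but finitely many vertices.

## 2. Peripheral cycles

**Lemma 1.** *We have $d\ge3$, and $G-X$ is connected whenever $|X|\le 2$.*

*Proof.* Let $\kappa$ be the least value of $|N(A)|$ over finite nonempty vertex sets $A$. A disconnected $G-X$ has a finite component, so it suffices to show that $\kappa\ge3$.

Take a smallest $A$ with $|N(A)|=\kappa$. It is connected. Choose $s\in N(A)$, and an image $A'$ of $A$ under an automorphism such that $s\in A'$. The connected set $A\cup\{s\}$ meets $A'$ and is too large to lie inside it, so $A$ contains a vertex $s'\in N(A')$. Then
$$N(A\cup A')\subseteq (N(A)\setminus\{s\})\cup(N(A')\setminus\{s'\}).$$
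Hence $\kappa\le 2\kappa-2$, that is, $\kappa\ge2$.

Suppose that $\kappa=2$, and write $N(A)=\{s,t\}$ and $N(A')=\{s',t'\}$. Since $|N(A\cup A')|\ge2$, the vertices $t,t'$ are distinct and lie outside $A\cup A'$. A component $D$ of $A-s'$ cannot be adjacent to both $s\in A'$ and $t\notin A'$, because $D\cup\{t\}$ misses $N(A')$. So any such $D$ has $|N(D)|\le2$, contrary to the choice of $A$. Hence $A=\{s'\}$ and $d=2$. But then $G$ is a double ray, which has two ends. ∎

A cycle $C$ is *peripheral* if it has no chord and $G-C$ is connected. An *ear* of a cycle $C$ is a path $P$ that has two distinct ends on $C$ and no other vertex or edge on $C$. The graph $C\cup P$ contains two cycles other than $C$, which we call the *new cycles*.

**Lemma 2.** *Let some cycles of $G$ be called good, in such a way that*

- *every peripheral cycle is good;*
- *if a cycle has an ear for which both new cycles are good, then it is good.*

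*Then every cycle is good.*

*Proof.* Suppose not. Among the infinite components of the graphs $G-C$ with $C$ bad, choose one, $K$, that is maximal under inclusion. This is possible because these components are cofinite. Put $Z=N(K)$. Lemma 1 gives $|Z|\ge3$.

Let $C$ be any bad cycle disjoint from $K$. By maximality $K$ is a component of $G-C$. Thus
$$\text{every bad cycle disjoint from $K$ contains $Z$.}\tag{1}$$

Suppose that $C$ has a vertex outside $Z$. This vertex is interior to a subpath $Q$ of $C$ that meets $Z$ exactly in its two ends $s,t$. The path $C-Q$ is nonempty, as $|Z|\ge3$. By Lemma 1 there is a path in $G-\{s,t\}$ from the interior of $Q$ to $C-Q$, and a shortest one is an ear of $C$. This ear avoids the component $K$, since it starts outside $N(K)$. Each new cycle misses $s$ or $t$, and so is good by (1). Then $C$ is good, a contradiction. Thus
$$\text{every bad cycle disjoint from $K$ has vertex set exactly $Z$.}\tag{2}$$

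Being bad, $C$ is not peripheral. So either it has a chord, or $G-C$ has a component other than $K$. Such a component has at least two neighbours on $C$, by Lemma 1. In either case $C$ has an ear avoiding $K$. If the ear is a chord, each new cycle misses a vertex of $C$. Otherwise each contains a vertex outside $C$. By (2) both new cycles are good. So $C$ is good, a contradiction. ∎

Call a set of edges *even* if it contains an even number of edges of every peripheral cycle.

**Corollary 3.** *An even set contains an even number of edges of every cycle. In particular, a nonempty even set consisting of edges at one vertex $v$ contains all the edges at $v$.*

*Proof.* Call a cycle good if it has an even number of edges in the set. If $P$ is an ear of $C$, each edge of $C\cup P$ lies on exactly two of the three cycles, so Lemma 2 applies. For the second statement, any two edges at $v$ lie on a common cycle, because $G-v$ is connected. ∎

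The next lemma is the only place where a drawing of $G$ is used.

**Lemma 4.** *Every edge lies on one or two peripheral cycles.*

*Proof.* If an edge $e$ lay on none, then $\{e\}$ would be even, contrary to Corollary 3.

Take any drawing of $G$ in the plane. If $C$ is peripheral, the part of the drawing off the curve $C$ is connected, so one side of $C$ is empty. Hence $C$ bounds a face of every subgraph containing it. Three peripheral cycles through $e$ would therefore bound three distinct faces of their finite union, each with $e$ on its boundary. This is impossible. ∎

## 3. Local symmetries

By Lemma 4, at most $d$ peripheral cycles pass through a vertex $v$. Let $S(v)$ be the set of their vertices. It is finite and contains $v$ and $N(v)$.

Choose $m$ so large that, for every peripheral cycle $C$ through $v$,
$$C\subseteq B(v,m-1),\quad\text{and $N(C)$ lies in one component of $B(v,m)-C$.}\tag{3}$$
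This is possible because $N(C)$ is finite and $G-C$ is connected. By transitivity the same $m$ works for every $v$.

**Lemma 5.** *An automorphism $g$ of $B(v,m)$ that fixes $v$ permutes the peripheral cycles of $G$ through $v$. If it fixes one of them pointwise, then it fixes $S(v)$ pointwise.*

*Proof.* Let $C$ be such a cycle. Then $gC$ is a chordless cycle through $v$ in $B(v,m-1)$. By (3), the set $N(gC)=gN(C)$ lies in one component of $G-gC$. Every component of $G-gC$ meets $N(gC)$, so $gC$ is peripheral.

For the second statement, let $R\neq\emptyset$ be the set of edges at $v$ that lie on a pointwise fixed peripheral cycle. If $e\in R$, then $g$ permutes the at most two peripheral cycles through $e$ and fixes one of them. So it maps each of them to itself. As it fixes both ends of $e$, it fixes each of them pointwise.

Thus every peripheral cycle with an edge in $R$ is fixed pointwise, and so has exactly two edges in $R$. By Corollary 3, $R$ contains all the edges at $v$. Hence every peripheral cycle through $v$ is fixed pointwise. ∎

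For $k\ge m$, let $\Gamma_k$ be the group of permutations of $S(v)$ induced by the automorphisms of $B(v,k)$ that fix $v$. These finite groups decrease as $k$ grows. Choose $n\ge m$ with
$$\Gamma_n=\Gamma_{n+1},\qquad\text{and put } r=n+1 .$$
Again the same $n$ works for every $v$.

## 4. Proof of the Theorem

Let $H$ be $r$-locally-$G$. A *$k$-chart at $v$* is an isomorphism $\varphi:B(v,k)\to B_H(\varphi(v),k)$. It restricts to a $(k-1)$-chart at $v$ and at each neighbour of $v$.

There is an $r$-chart at any vertex $v$ of $G$ that sends $v$ to any given vertex $x$ of $H$. Indeed, let an isomorphism $B_H(x,r)\to B(v,r)$ send $x$ to $u$. Then $B(v,r)\subseteq B(u,r)$, and the two balls have the same size, so they are equal. The inverse isomorphism is therefore an $r$-chart at $u$, and transitivity moves it to $v$.

A *patch at $v$* is the restriction to $S(v)$ of an $n$-chart at $v$. Patches have two properties.

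**(U)** *Two patches at $v$ that agree on a peripheral cycle through $v$ are equal.*

If they come from charts $\varphi$ and $\psi$, apply Lemma 5 to $\psi^{-1}\varphi$.

**(E)** *Every patch at $v$ extends to an $r$-chart at $v$.*

Let the patch come from the $n$-chart $\varphi$, and take an $r$-chart $\psi$ at $v$ with $\psi(v)=\varphi(v)$. Since $\Gamma_n=\Gamma_r$, the map $\psi^{-1}\varphi$ agrees on $S(v)$ with an automorphism $g$ of $B(v,r)$. Then $\psi g$ is the required chart.

### Existence of a cover

Let $vw$ be an edge and $f$ a patch at $v$. *Exactly one patch at $w$ agrees with $f$ on $S(v)\cap S(w)$.* One exists by (E), because an $r$-chart at $v$ restricts to an $n$-chart at $w$. It is unique by (U), because $S(v)\cap S(w)$ contains a peripheral cycle through $vw$.

Call this patch $T_{vw}f$. By symmetry, $T_{wv}$ is the inverse of $T_{vw}$. Composing these bijections defines a transport $T_W$ along every walk $W$.

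Call a cycle good if transport around it is the identity. This does not depend on the starting point or the direction. We check the hypotheses of Lemma 2.

- Let $C$ be peripheral. A step along an edge of $C$ does not change the values of a patch on $C$. So $C$ is good by (U).
- Let $P$ be an ear of $C$ from $x$ to $y$, and let $Q_1,Q_2$ be the two arcs of $C$ from $x$ to $y$. If both new cycles are good, then $T_{Q_1}=T_P=T_{Q_2}$. So $C$ is good.

Thus every cycle is good. Any closed walk can be reduced to a point by repeatedly deleting a cycle or a backtrack. Hence $T_W$ depends only on the ends of $W$.

Now fix a patch $f$ at a vertex $o$. Let $f_v$ be its transport to $v$, and put $c(v)=f_v(v)$. If $u\in S(v)$, transport from $v$ to $u$ along a peripheral cycle containing both shows that $f_u(u)=f_v(u)$. So $c$ agrees with $f_v$ on $S(v)$. In particular $c$ maps $N(v)$ bijectively onto $N(c(v))$. We have proved that
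$$\text{every patch extends to a cover } G\to H.\tag{4}$$

### Normality

Any cover $c:G\to H$ maps the vertices of $B(v,r)$ onto those of $B_H(c(v),r)$, by lifting paths. These finite graphs have equally many vertices and equally many edges. So $c$ restricts to an $r$-chart $c_v$ at every vertex $v$. By (U), two covers that agree on $S(v)$ also agree on $S(w)$ for each neighbour $w$ of $v$, and hence they are equal.

Suppose that $c(v)=c(w)$. Then $c_w^{-1}c_v$ is an $r$-chart from $G$ to itself. By (4), applied with $G$ in place of $H$, its restriction to $S(v)$ extends to a cover $\alpha:G\to G$. We have $\alpha(v)=w$. The covers $c\alpha$ and $c$ agree on $S(v)$, so $c\alpha=c$.

Likewise there is a cover $\beta:G\to G$ with $\beta(w)=v$ and $c\beta=c$. Each of $\beta\alpha$ and $\alpha\beta$ fixes a vertex and preserves $c$. Such a map fixes the neighbours of every vertex it fixes, because $c$ is injective on neighbourhoods. So both maps are the identity, and $\alpha$ is an automorphism. Thus $c$ is normal. ∎

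This completes the proof of Georgakopoulos's theorem.

## 5. The explicit radius

We first show that (3) holds with $m=\ell$. Let $C$ be a peripheral cycle through $v$. It lies in $B(v,\lfloor\ell/2\rfloor)\subseteq B(v,\ell-1)$, and every peripheral cycle meeting $C$ lies in $B(v,\ell)$.

Let $x\in N(C)$, let $D$ be its component in $B(v,\ell)-C$, and let $R$ be the set of edges between $C$ and $D$. Within $B(v,\ell)$, these are exactly the edges leaving $D$. A peripheral cycle with an edge in $R$ lies in that ball, so it has an even number of edges in $R$. Thus $R$ is even.

Suppose that some $y\in N(C)$ lies outside $D$. Join $x$ to $y$ by a path in $G-C$, and close this path up through $C$. The resulting cycle has exactly one edge in $R$, contrary to Corollary 3. This proves (3).

By Lemma 5, an element of $\Gamma_\ell$ is determined by its values on one peripheral cycle through $v$. There are at most $d$ choices for the image of this cycle and two choices of direction, so $|\Gamma_\ell|\le 2d$. Each strict inclusion in the chain $\Gamma_\ell\supseteq\Gamma_{\ell+1}\supseteq\cdots$ at least halves the order. We may therefore take $n\le\ell+\lfloor\log_2 2d\rfloor$, which gives
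$$r\le \ell+\lfloor\log_2 d\rfloor+2 .$$
Any larger radius also works, since charts restrict to smaller balls. ∎

We do not know whether the term $\log_2 d$ can be removed. That is the question, raised in [6], of a bound in terms of face lengths alone.
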